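\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Bb}{\mathbb B}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Pf}{Pf}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Parity obstructions to localization]{Parity obstructions to localization in disordered superconductors}
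\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two-dimensional superconductors in class D carry a Chern number, and their vortices are non-Abelian when this number is odd. Read and Green argued in 2000 that randomly placed vortices should destroy the odd phases. We prove this: at any positive density of independent vortices, a localized superconductor has even Chern number and, in class DIII, trivial $\Z_2$-index. We also exhibit a conducting phase in two dimensions that requires no tuning of parameters. It consists of Majorana networks with a fluctuating number of modes per site and couplings with a power-law tail of arbitrarily high order. Their logarithmically averaged Kubo conductivity has a positive lower bound, independent of the disorder strength. Both proofs build on an idea of \cite{DSZ25}: a mod 2 index is determined by approximate information in a large bounded region.
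\end{abstract}

\maketitle

\section{Introduction}

A vortex in a gapped superconductor with odd Chern number binds an unpaired Majorana mode \cite{RG00,K06}. This is the origin of non-Abelian statistics in the $p+ip$ superconductor, the Moore--Read state and Kitaev's honeycomb model. A large sample usually contains a positive density of vortices, pinned by impurities or created thermally. Read and Green \cite{RG00} argued that the non-Abelian phase does not survive such disorder, however dilute it is; see also \cite{RL00}. A related prediction is the \emph{thermal metal}: in class D, conduction should occur in a whole region of the two-dimensional phase diagram \cite{SF00,BSZ00}. The evidence comes from sigma models, from a parity argument for networks on a cylinder, and from numerics \cite{BSZ00,CRK01,LLHT12,SKIP19}.

On the mathematical side, the binding of a zero mode to a vortex is known under a spectral gap assumption \cite{K06,DS16}. That assumption is not available when the vortices have positive density, since their bound states accumulate at zero energy. Topological proofs of delocalization in two dimensions \cite{GKS07,GKS09,PRR26} produce some energy or disorder strength at which localization fails, between two phases with different indices. Other results concern the surface of a three-dimensional bulk \cite{PS16,SS22}. For the scalar two-dimensional Anderson model, a recent preprint \cite{O26} proves pure point spectrum at every disorder. We know of no earlier proof of the Read--Green instability, nor of a lower bound on the conductivity of a two-dimensional Majorana network.

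Our starting point is the work of Drouot, Shapiro and Zhu \cite{DSZ25}, which follows \cite{DZ23,KK18}. They write a $\Z_2$-index as the number of eigenvalues in a window, in which all but one eigenvalue contribute an even amount. They deduce that two gapped insulators which nearly agree in a large ball have the same index, and conclude by contradiction that their interface cannot be gapped. We apply this scheme to two samples of one random ensemble which differ by a single defect. There is no gap, so the two Fermi projections need not be close on any prescribed region. We show that closeness on one annulus is enough, and we find such an annulus by counting.

\subsection{Majorana Hamiltonians}
Let $\Gamma\subset\R^2$ be a nonempty, locally finite set that is invariant under $\Z^2$. Each site $x\in\Gamma$ carries $n_x\le d$ Majorana modes. We set $\HH=\bigoplus_x\C^{n_x}$ and write $K$ for complex conjugation. An operator $X$ is \emph{$K$-odd} if $KXK=-X$.

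\begin{definition}
A \emph{Majorana Hamiltonian} is a selfadjoint, $K$-odd operator $H$ on $\HH$, normalized by $\|H\|\le1$. A random Majorana Hamiltonian:
\begin{itemize}
\item has \emph{finite range} if $H(x,y)=0$ for $|x-y|>r$, with $r$ deterministic;
\item is \emph{stationary} if translations by $\Z^2$ preserve its law, modulo the gauge transformations $H\mapsto gHg$, $g:\Gamma\to\{\pm1\}$;
\item is in \emph{class DIII} if it commutes with an antiunitary $\Theta$ that acts site by site and satisfies $\Theta^2=-1$.
\end{itemize}
\end{definition}

Let $S=\sgn(H)$ and $G_t=(H-it)^{-1}$. For stationary $H$, we define the density of states $N$ and a tail function $\tau$ by
\begin{gather*}
\int f\,dN=\sum_{x\in\Gamma\cap[0,1)^2}\E\Tr f(H)(x,x),\\
\tau(w)=\sup_{x\in\Gamma,\ t\ne0}\ \sum_{|y-x|\ge w}\E\big(|S(y,x)|+|tG_t(y,x)|\big).
\end{gather*}

\begin{definition}\label{def:ins}
A stationary $H$ is \emph{insulating} if one of the following holds:
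\begin{enumerate}
\item[(I1)] $\tau(w)\le Ce^{-\mu w}$ for some $\mu>0$, and $\int\log(1/|\lambda|)\,dN(\lambda)<\infty$.
\item[(I2)] $\tau(w)=O(w^{-k})$ for every $k$, and $N([-\eta,\eta])=O(\eta^\alpha)$ for some $\alpha\in(0,1]$.
\end{enumerate}
\end{definition}

In both cases $N(\{0\})=0$, so $\ker H=0$ almost surely. The condition on $N$ in (I1) holds automatically in the standard models, see Lemma \ref{lem:log} and \S\ref{sec:models}.

\begin{remark}
The function $\tau$ involves only bounded functions of $H$, and it decays under the usual notions of localization for finite-range operators. The fractional moment bound at energy $0$ implies both (I1) and (I2), by the arguments of \cite{AG98}. Exponential decay of $\tau$ also follows from a mobility gap in the dynamical sense \cite{AG98,EGS05}. This means exponential decay of $\E\sup_f|f(H)(x,y)|$, where $|f|\le1$ and $f$ is constant on each side of an interval around $0$. Indeed $\sgn$ is such a function, and on each side of that interval $t/(\lambda-it)$ is approximated exponentially fast by polynomials, uniformly in $t$.
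\end{remark}

\begin{definition}
Let $H$ be insulating and $P=\1_{(-\infty,0)}(H)$. For $a\in\R^2\setminus\Gamma$, let $L$ be multiplication by $e^{i\arg(x-a)}$. The \emph{Chern number} of $H$ and, in class DIII, its \emph{$\Z_2$-index} are
\[
\nu(H)=\dim\ker PLP-\dim\ker PL^*P,\qquad \II(H)=\dim\ker PLP \mod 2,
\]
with kernels taken in $\ran P$.
\end{definition}

These are the indices of \cite{ASS94} and \cite{SB15,DSZ25}. They are defined almost surely by Lemma \ref{lem:T}, and they do not depend on $a$.

\subsection{Random vortices}
Let $n_x=d$ for all $x$. Fix a point $a\in\R^2$ that lies on no line through two sites, and a half-line from $a$ that avoids $\Gamma$. Inserting a vortex at $a$ produces the Hamiltonian
\[
H^a(x,y)=\begin{cases}-H(x,y)&\text{if the segment $[x,y]$ crosses the half-line,}\\ \phantom{-}H(x,y)&\text{otherwise.}\end{cases}
\]
Another choice of half-line changes $H^a$ by a gauge transformation.

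\begin{definition}
A random Majorana Hamiltonian \emph{tolerates a vortex} if, for some such $a$, the law of $H^a$ is absolutely continuous with respect to the law of $H$, both taken modulo gauge transformations.
\end{definition}

This holds when plaquettes carry vortices independently, with any probability in $(0,1)$, on top of any independent stationary disorder. It also holds in Kitaev's model at any positive temperature; see \S\ref{sec:models}.

\begin{thm}\label{thm:vortex}
Let $H$ be a stationary, finite-range Majorana Hamiltonian that tolerates a vortex. If $H$ is insulating, then $\nu(H)$ is almost surely even. If $H$ is moreover in class DIII, then $\II(H)=0$ almost surely.
\end{thm}

Thus an arbitrarily small density of vortices forces a non-Abelian superconductor either to stop insulating or to change its Chern number. The theorem does not decide which of the two happens in a given model. In \S\ref{sec:even} we show that all even Chern numbers do occur, so vortex disorder reduces the set of possible Chern numbers from $\Z$ to exactly $2\Z$.

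\subsection{Majorana networks}
Our second result concerns systems in which the unpaired modes themselves are placed at random. Here no insulating phase is left.

\begin{definition}
Let $\Gamma=\Z^2$ and let $n_x\in\{0,\dots,d\}$ be i.i.d. Assume that two independent copies of $n_0$ have different parities with probability $q>0$. Let $A$ be a random real antisymmetric operator on $\ell^2(\Z^2,\C^d)$, independent of $(n_x)$, with $\|A\|\le1$. Assume that its entries $A_{uv}$, one for each pair of distinct modes $u=(x,i)$, $v=(y,j)$, are independent, have translation-invariant laws, and satisfy $|A_{uv}|\le C\lr{x-y}^{-4}$. The compression $H$ of $iA$ to the modes $(x,i)$ with $i\le n_x$ is called a \emph{Majorana network}.
\end{definition}

We measure transport by the regularized Kubo conductivity at zero energy (see e.g. \cite{AG98}):
\[
\sigma(t)=t^2\sum_{y\in\Z^2}|y|^2\,\E|G_t(y,0)|^2,\qquad t>0.
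\]

\begin{thm}\label{thm:metal}
Let $H$ be a Majorana network.
\begin{enumerate}
\item[(a)] Assume that $n_x\ge1$, that $A$ has finite range, and that the entries $A_{uv}$ with $|x-y|\le1$ have bounded densities. Then $H$ is not insulating, and $\tau$ does not decay exponentially.
\item[(b)] Assume instead that for some $p>0$, every entry $A_{uv}$ has a density bounded by $C\lr{x-y}^p$. Then, for an absolute constant $c>0$,
\begin{equation}\label{eq:metal}
\liminf_{\eta\to0}\frac1{\log(1/\eta)}\int_\eta^1\sigma(t)\frac{dt}t\ \ge\ \frac{c\,q^3}{d^2(p+4)^3}.
\end{equation}
\end{enumerate}
\end{thm}

In particular the dc conductivity $\lim_{t\to0}\sigma(t)$ is positive in case (b), if it exists. The bound \eqref{eq:metal} does not depend on the means or the strength of the couplings. It is not protected by a symmetry of the ensemble either, since periodic laws are covered by enlarging the unit cell. The assumption $q>0$ is needed: if $n_x\equiv2$ and the on-site coupling dominates, then $H$ is gapped and $\sigma(t)=O(t^2)$.

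Part (b) requires a power-law tail in the couplings, although its amplitude can be arbitrarily small and its exponent arbitrarily large. We do not prove \eqref{eq:metal} for finite-range couplings, nor the divergence of $\sigma$ predicted in \cite{SF00,BSZ00}.

\subsection{Strategy}
Both theorems rest on the following deterministic statement, which plays the role of \cite[Proposition 1]{DSZ25}. It says that the parity of a kernel is determined on an annulus.

\begin{proposition}\label{prop:local}
Let $\eps=1/20$. Let $U,T$ be selfadjoint, $K$-odd operators on $\HH$ with $U^2=1$, $\|T\|\le1$ and $T^2-1$ compact. Let $\theta:\Gamma\to[0,\pi/2]$ equal $\pi/2$ outside a finite set, and let $\Omega=\{0<\theta<\pi/2\}$. Assume that $\|(T^2-1)\sin\theta\|\le\eps$ and
\begin{equation}\label{eq:W}
W(\theta):=\big\|(U-T)\1_\Omega\big\|_2^2+\sum_{|\theta(x)-\theta(y)|>\eps}\big(|U(x,y)|^2+|T(x,y)|^2\big)\le\eps^2.
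\end{equation}
Then $\dim\ker T$ is even. If $U$ and $T$ commute with $\Theta$, it is a multiple of $4$.
\end{proposition}

Let $H'$ be obtained from $H$ by adding one defect. We take $U=\sgn(H')$, and we build $T$ by adding the same defect directly to $\sgn(H)$. Since $H'$ is a typical sample, it has no kernel and $U^2=1$. The kernel of $T$ is computed by algebra. If its dimension is odd, then \eqref{eq:W} must fail on \emph{every} large annulus around the defect.

We contradict this by summing over disjoint annuli. Under (I1), there are about $R/\log R$ usable annuli at distance $R$. There $U$ and $T$ differ essentially only through states of energy below $e^{-cR}$. Integrability of $\log(1/|\lambda|)$ is just enough to make the number of these states $o(R/\log R)$ along a sequence of radii. For \eqref{eq:metal}, we use that a defect of finite rank changes $\sgn(H)$, smoothed at scale $\eta$, by $O(\log(1/\eta))$ in squared Hilbert--Schmidt norm. A small conductivity would provide more usable annuli than this can account for.

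\subsection{Notation}
\begin{itemize}
\item $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ the Hilbert--Schmidt norm. For a block $X(x,y)$, $|X(x,y)|$ is its Hilbert--Schmidt norm.
\item $\1_\Lambda$ projects onto the sites in $\Lambda$, and $\1_x=\1_{\{x\}}$.
\item $\Bb_R=\{|x|\le R\}$ and $\lr x=(1+|x|^2)^{1/2}$.
\item $\vartheta:[-\infty,\infty)\to[0,\pi/2]$ is the ramp $\vartheta(u)=\frac\pi2\min(1,\max(0,u))$.
\end{itemize}

\section{Local determinacy}

We first recall the stability of the mod 2 index of Atiyah and Singer \cite{AS69}. We prove it by counting eigenvalues in a window, as in \cite[\S3]{DSZ25}.

\begin{lemma}\label{lem:parity}
Let $T,Y$ be bounded, selfadjoint and $K$-odd, with $T^2-1$ and $Y-T$ compact. Then $\dim\ker Y=\dim\ker T \bmod 2$. If both commute with $\Theta$, the equality holds modulo $4$.
\end{lemma}

\begin{proof}
The operators $Y_u=T+u(Y-T)$, $0\le u\le1$, have essential spectrum in $\{\pm1\}$. Given $u_0$, choose $\gamma\in(0,1)$ such that $\pm\gamma$ are not eigenvalues of $Y_{u_0}$. Then $\Tr\1_{(-\gamma,\gamma)}(Y_u)$ is finite and constant for $u$ near $u_0$. The map $K$ exchanges the eigenspaces of $\lambda$ and $-\lambda$, so this trace equals $\dim\ker Y_u$ modulo $2$. In the presence of $\Theta$, each eigenspace has even dimension, and the equality holds modulo $4$. The residue of $\dim\ker Y_u$ is therefore locally constant in $u$.
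\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Write $c=\cos\theta$ and $s=\sin\theta$.

\textit{Step 1.} We claim that
\begin{equation}\label{eq:comm}
\|[\varphi,X]\|\le3\eps,\qquad \varphi\in\{c,s\},\quad X\in\{U,T\}.
\end{equation}
Split $X=X_1+X_2$, where $X_2$ keeps the blocks with $|\theta(x)-\theta(y)|>\eps$. By \eqref{eq:W}, $\|X_2\|_2\le\eps$. Hence $\|[\varphi,X_2]\|\le\eps$ and $\|X_1\|\le1+\eps$. For finitely supported unit vectors $\psi,\psi'$, the function
\[
u\mapsto\langle\psi,e^{iu\varphi}X_1e^{-iu\varphi}\psi'\rangle
\]
is an exponential sum with frequencies in $[-\eps,\eps]$, and it is bounded by $1+\eps$ on $\R$. By Bernstein's inequality its derivative at $0$ is at most $\eps(1+\eps)$ in modulus. So $\|[\varphi,X_1]\|\le2\eps$, which proves \eqref{eq:comm}.

\textit{Step 2.} We glue $U$ to $T$ by setting $Y=cUc+sTs$. This operator has the symmetries of $U$ and $T$. Since $c$ and $1-s$ have finite support, $Y-T$ has finite rank. By Lemma \ref{lem:parity}, it remains to show that $\ker Y=0$.

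The function $cs$ is supported in $\Omega$, so $\|cs(U-T)\|\le\eps$. In $cY=c^2Uc+csTs$, replace $T$ by $U$ and then use \eqref{eq:comm} twice to turn $csUs$ into $s^2Uc$. Treat $sY$ in the same way. This gives
\[
\|cY-Uc\|\le7\eps,\qquad\|sY-Ts\|\le7\eps.
\]
For a unit vector $\psi$ we have
\[
\|Uc\psi\|^2+\|Ts\psi\|^2=1+\langle s\psi,(T^2-1)s\psi\rangle\ge1-\eps.
\]
Since $\|Y\psi\|^2=\|cY\psi\|^2+\|sY\psi\|^2$, we conclude that $\|Y\psi\|\ge\sqrt{1-\eps}-7\sqrt2\,\eps>0$.
\end{proof}

\section{Density of states near zero}

For $0<\eta\le1$ we approximate the sign function by $F(\lambda)=\frac2\pi\arctan(\lambda/\eta)$, so that
\begin{equation}\label{eq:F}
F(H)=\frac1\pi\int_\eta^\infty(G_t+G_{-t})\,dt.
\end{equation}
Since $|\sgn\lambda-F(\lambda)|\le\min(1,\eta/|\lambda|)$, stationarity gives, for $R\ge1$,
\begin{equation}\label{eq:SF}
\E\big\|(S-F(H))\1_{\Bb_R}\big\|_2^2\le CR^2\,m(\eta),\qquad m(\eta):=\int\min(1,\eta^2/\lambda^2)\,dN(\lambda).
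\end{equation}
A $K$-odd perturbation is never monotone, so the usual Wegner estimate is not available to bound $m$. We give two substitutes. The first is a variant of the argument of Craig and Simon \cite{CS83}.

\begin{lemma}\label{lem:log}
Let $H$ be stationary with finite range. Then $\int\log(1/|\lambda|)\,dN<\infty$ in each of the following cases:
\begin{enumerate}
\item[(i)] $n_x=d$ for all $x$, and there are $b\in\Z^2\setminus\{0\}$ and $c>0$ such that almost surely, for all $x$, $|\det H(x+b,x)|\ge c$ and $H(y,x)=0$ whenever $y\ne x+b$ and $b\cdot(y-x)\ge|b|^2$.
\item[(ii)] $H$ is a Majorana network as in Theorem \ref{thm:metal}(a).
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=\Gamma\cap[0,D)^2$ for an integer $D$. We will find a projection $Q$ onto all the modes in $\Lambda$, or all but one, such that
\begin{equation}\label{eq:det}
\E\log\det(QH^2Q)\ge-CD^2,
\end{equation}
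where $QH^2Q$ acts on $\ran Q$. This suffices. Indeed $D^{-2}\E\Tr f(QH^2Q)\to\int f(\lambda^2)\,dN$ as $D\to\infty$, for polynomials $f$ because the range is finite, and hence for continuous $f$. So \eqref{eq:det} gives $\int\log(\lambda^2+\eta^2)\,dN\ge-C$, and we let $\eta\to0$.

In case (i), take $Q=\1_\Lambda$ and $M=\big(H(y+b,x)\big)_{y,x\in\Lambda}$. When the sites are ordered according to $b\cdot x$, the matrix $M$ is block triangular. Thus $|\det M|\ge c^{|\Lambda|}$, and $QH^2Q\ge M^*M$ gives \eqref{eq:det}.

In case (ii), condition on $(n_x)$. List the modes site by site along a nearest-neighbor path that visits each site of $\Lambda$ once. Drop the last mode if their number is odd, and let $Q$ project onto the others. Pair consecutive modes. Up to sign, $\Pf(QAQ)=\xi\,\Pf(A_1)+\beta$, where $\xi$ is the coupling of the first pair, $A_1$ is $QAQ$ without that pair, and $A_1,\beta$ do not depend on $\xi$. As $\xi$ has a bounded density, $\inf_{b\in\R}\E\log|\xi+b|\ge-C$. By induction on the pairs, $\E\log|\Pf(QAQ)|\ge-CD^2$. Now $QH^2Q\ge(QHQ)^2$ gives \eqref{eq:det}.
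\end{proof}

The second substitute bounds the probability of \emph{two} low-energy modes in a box, in the manner of Minami \cite{M96}. A single mode cannot be excluded, because parity may force it.

\begin{lemma}\label{lem:holder}
Under the assumptions of Theorem \ref{thm:metal}(b), $m(\eta)\le C\eta^\alpha$ with $\alpha=2/(p+4)$. In particular $\ker H=0$ almost surely.
\end{lemma}

\begin{proof}
Write $H=iA$, with $A$ now compressed to $\HH$. The real operator $\eta(\eta+A)^{-1}$ has symmetric part $\Pi=\eta^2(\eta^2+H^2)^{-1}$.

Fix two modes $u\ne v$, and condition on all variables except $\xi=A_{uv}$. By the resolvent identity, the compression of $(\eta+A)^{-1}$ to these two modes is $(B+\xi J)^{-1}$, where $J=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ and $B^{-1}$ is the same compression at $\xi=0$. Write $B=B_s+\beta J$, with $B_s$ symmetric. It is positive definite, because the symmetric part of $B^{-1}$ is. For a symmetric $2\times2$ matrix $M$ we have $\det(M+bJ)=\det M+b^2$. Applying this twice, the principal minor $\Delta_{uv}$ of $\Pi$ satisfies
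\[
\Delta_{uv}\le\frac{\eta^2}{\det(B+\xi J)}\le\frac{\eta^2}{(\xi+\beta)^2}.
\]
Also $\Delta_{uv}\le1$. Integrating over $\xi$ gives $\E\Delta_{uv}\le C\eta\lr{x-y}^p$, where $x,y$ are the sites of $u,v$.

Let $X$ be the compression of $\Pi$ to a box of side $D=\lceil\eta^{-1/(p+4)}\rceil$, and let $\Delta$ be the sum of its principal $2\times2$ minors. Then $\E\Delta\le C\eta D^{p+4}\le C$. Since $0\le X\le1$,
\[
(\Tr X)^2=2\Delta+\Tr X^2\le2\Delta+\Tr X.
\]
Hence $\E\Tr X\le C$. Finally $D^2m(\eta)\le2\,\E\Tr X$, which is the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:vortex}}\label{sec:vortex}

We translate $\Gamma$ so that $a=0$, and use the branch of $\arg$ that jumps across the chosen half-line. Set
\[
\kappa(x,y)=\cos\frac{\arg x-\arg y}2,\qquad T(x,y)=\kappa(x,y)S(x,y).
\]
A segment $[x,y]$ crosses the half-line exactly when $\kappa(x,y)<0$. Thus $H':=H^a$ has kernel $\sgn\kappa(x,y)\,H(x,y)$, and $T$ is the operator $S$ with a vortex inserted. The next lemma is a form of the known relation between vortices and Chern numbers \cite{K06,DS16}.

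\begin{lemma}\label{lem:T}
Let $H$ be insulating. Almost surely $[S,L]$ and $T^2-1$ are compact, $\|T\|\le1$, and
\begin{equation}\label{eq:kerT}
\dim\ker T=\dim\ker PLP+\dim\ker PL^*P.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_x=\sum_y|S(x,y)||L(x)-L(y)|$. We have $|L(x)-L(y)|\le2|x-y|/|x|$ and $\E|S(x,y)|^3\le C\tau(|x-y|)$. Minkowski's inequality gives $\E\rho_x^3\le C|x|^{-3}$. So $\sum_x\rho_x^3<\infty$, and $\rho_x\to0$, almost surely. By Schur's test $\|(1-\1_{\Bb_R})[S,L]\|\to0$ as $R\to\infty$, so $[S,L]$ is compact.

Let $L^{1/2}$ be multiplication by $e^{i\arg(x)/2}$, and let $Q=LPL^*$. Since $S=1-2P$,
\[
L^{1/2}TL^{-1/2}=\tfrac12(S+LSL^*)=1-P-Q.
\]
This is a contraction and a compact perturbation of $S$, so $T^2-1$ is compact. If $\psi=P\psi+Q\psi$, then applying $P$ and $Q$ gives $PQ\psi=QP\psi=0$. It follows that
\[
\ker(1-P-Q)=(\ran P\cap\ker Q)\oplus(\ran Q\cap\ker P).
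\]
The two summands are $\ker PL^*P$ and $L\ker PLP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vortex}]
Let $U=\sgn(H')$. By absolute continuity $\ker H'=0$, so $U^2=1$ almost surely. As $\kappa$ is real and symmetric, $U$ and $T$ are selfadjoint and $K$-odd, and in class DIII they commute with $\Theta$. By \eqref{eq:kerT}, $\dim\ker T=\nu(H)\bmod2$. In class DIII, $\Theta$ maps $\ker PLP$ onto $\ker PL^*P$, so $\dim\ker T=2\dim\ker PLP$. It is therefore enough to find, almost surely, a function $\theta$ as in Proposition \ref{prop:local}.

\textit{Step 1.} We choose a sequence $R\to\infty$ and parameters $w=w(R)\le\sqrt R$, $\eta=\eta(R)$ such that
\begin{equation}\label{eq:scales}
R^3\tau(w)\to0,\qquad R^2\eta^{-1}\tau(R/4)\to0,\qquad\gamma:=\big(Rw\,m(\eta)\big)^{1/2}\to0.
\end{equation}
Under (I2) we have $m(\eta)=O(\eta^\alpha)$, and we take $w=\sqrt R$, $\eta=R^{-2/\alpha}$. Under (I1) we take $w=4\mu^{-1}\log R$ and $\eta=e^{-\mu R/8}$, which gives the first two limits. Moreover
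\[
\frac\mu8\int_0^\infty m(e^{-\mu R/8})\,dR=\int_0^1m(\eta)\frac{d\eta}\eta=\int\Big(\frac12+\log\frac1{|\lambda|}\Big)dN<\infty.
\]
Since $1/(R\log R)$ is not integrable at infinity, the third limit holds along some sequence. From now on $R$ belongs to this sequence.

\textit{Step 2.} Define
\[
Z_x=\sum_{|y-x|\ge R/4}\ \int_{|t|\ge\eta}|G_t(y,x)|\frac{dt}{|t|},
\]
so that $\E Z_x\le2\eta^{-1}\tau(R/4)$. We call a sample \emph{good at scale $R$} if
\begin{gather}
\sum_{|x|\le2R}\ \sum_{|y-x|\ge w}|S(y,x)|\le\frac1R,\qquad\sum_{|x|\le2R}Z_x\le1,\label{eq:good1}\\
\big\|(S-F(H))\1_{\Bb_{2R}}\big\|_2^2\le\gamma\,\frac Rw.\label{eq:good2}
\end{gather}
By Markov's inequality, \eqref{eq:SF} and \eqref{eq:scales}, $H$ is good with probability tending to $1$. These conditions are gauge invariant, so by absolute continuity the same holds for $H'$. Almost surely there are thus arbitrarily large $R$ at which both $H$ and $H'$ are good. We fix such a sample and consider only these $R$.

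\textit{Step 3.} We compare $U$ and $T$ on $\mathcal A=\{R\le|x|\le2R\}$. Fix $x\in\mathcal A$, and let $\mathbb D$ be the disc of radius $R/2$ around $x$. Set $\chi(y)=\1_{\mathbb D}(y)\sgn\kappa(y,x)$. A triangle in $\mathbb D$ does not contain the vortex, so its sides cross the half-line an even number of times. Hence
\[
H'(y,z)=\chi(y)H(y,z)\chi(z),\qquad y,z\in\mathbb D.
\]
For $R>4r$, the operator $H'\chi-\chi H$ therefore vanishes on the sites $z$ with $|z-x|<R/4$. Its norm is at most $2$. Let $G_t'=(H'-it)^{-1}$. Since $\chi(x)=1$,
\[
(\chi G_t-G_t')\1_x=G_t'(H'\chi-\chi H)G_t\1_x.
\]
With $\|G_t'\|\le1/|t|$ and \eqref{eq:F}, we obtain
\begin{equation}\label{eq:FF}
\big\|(F(H')-\chi F(H))\1_x\big\|_2\le Z_x.
\end{equation}
Next, $|\chi(y)-\kappa(y,x)|\le Cw^2/R^2$ when $|y-x|<w$, so
\begin{equation}\label{eq:ST}
\|(\chi S-T)\1_x\|_2\le\frac{Cw^2}{R^2}+2\sum_{|y-x|\ge w}|S(y,x)|.
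\end{equation}
We now write
\[
U-T=\big(U-F(H')\big)+\big(F(H')-\chi F(H)\big)+\chi\big(F(H)-S\big)+(\chi S-T).
\]
Multiply on the right by $\1_x$ and sum the squared Hilbert--Schmidt norms over $x\in\mathcal A$. The first and third terms are controlled by \eqref{eq:good2} for $H'$ and $H$. The other two are controlled by \eqref{eq:FF}, \eqref{eq:ST} and \eqref{eq:good1}. As $w^4\le R^2$, the result is
\begin{equation}\label{eq:total}
\|(U-T)\1_{\mathcal A}\|_2^2\le C(1+\gamma R/w)=o(R/w).
\end{equation}

\textit{Step 4.} For integers $0\le k<\lfloor R/(32w)\rfloor$, let
\[
\theta_k(x)=\vartheta\Big(\frac{|x|-R}{32w}-k\Big).
\]
The corresponding annuli $\Omega_k$ are disjoint and contained in $\mathcal A$. By \eqref{eq:total}, one of them satisfies $\|(U-T)\1_{\Omega_k}\|_2=o(1)$. If $|\theta_k(x)-\theta_k(y)|>\eps$, then $|x-y|>w$ and one of $x,y$ lies in $\Bb_{2R}$. Since $|T(x,y)|\le|S(x,y)|$, the sum in \eqref{eq:W} is at most $4/R^2$, by \eqref{eq:good1} for $H$ and $H'$. Finally $T^2-1$ is compact and $\sin\theta_k$ vanishes on $\Bb_R$, so $\|(T^2-1)\sin\theta_k\|=o(1)$. For large $R$, Proposition \ref{prop:local} applies.
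\end{proof}

\section{Proof of Theorem \ref{thm:metal}}

Let $H'$ be obtained from $H$ by replacing $n_0$ with an independent copy $n_0'$. It acts on a space $\HH'$ and has the same law as $H$. By Lemmas \ref{lem:log} and \ref{lem:holder}, both operators almost surely have trivial kernel. On $\HH'$ we define $U=\sgn(H')$ and
\[
T(x,y)=\begin{cases}S(x,y)&\text{if }x\ne0\text{ and }y\ne0,\\0&\text{otherwise.}\end{cases}
\]
Then $T$ is a selfadjoint, $K$-odd contraction and $T^2-1$ has finite rank. The same formula on $\HH$ defines a finite-rank perturbation of the invertible operator $S$, whose kernel is even-dimensional by Lemma \ref{lem:parity}. Therefore
\begin{equation}\label{eq:odd}
\dim\ker T=n_0'-n_0\mod2,
\end{equation}
and this is odd with probability $q$.

\begin{proof}[Proof of Theorem \ref{thm:metal}(a)]
Assume that $H$ is insulating. Steps 1--4 of \S\ref{sec:vortex} apply with $\kappa$ replaced by $1$ and $\chi=\1_{\mathbb D}$, because $H$ and $H'$ agree away from the site $0$, which is at distance at least $R/2$ from $\mathbb D$. They show that $\dim\ker T$ is almost surely even, contradicting \eqref{eq:odd}. So $H$ is not insulating. By Lemma \ref{lem:log}(ii), exponential decay of $\tau$ would imply (I1), so it fails too.
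\end{proof}

For part (b) we have no decay of $S$ to start from. We use instead two bounds on $F(H)$. The second is a form of the logarithm in Anderson's orthogonality catastrophe. The proof uses double operator integrals \cite{BS03}. To compare operators on $\HH$ and $\HH'$, we extend them by zero to $\ell^2(\Z^2,\C^d)$; this is compatible with applying $F$, as $F(0)=0$.

\begin{lemma}\label{lem:doi}
There is an absolute constant $C$ such that for $0<\eta\le1$,
\[
\sum_y|y|^2\,\E|F(H)(y,0)|^2\le C\int_\eta^2\sigma(t)\frac{dt}t,\qquad\|F(H')-F(H)\|_2^2\le Cd\log\frac2\eta.
\]
\end{lemma}

\begin{proof}
Let $r_t(\lambda)=t/(\lambda-it)$, and write $f^{[1]}(\lambda,\lambda')=(f(\lambda)-f(\lambda'))/(\lambda-\lambda')$. We first check that on $[-1,1]^2$,
\begin{equation}\label{eq:point}
|F^{[1]}|^2\le C\int_\eta^2|r_t^{[1]}|^2\frac{dt}t.
\end{equation}
Put $b=\max(|\lambda|,|\lambda'|,\eta)$. For $t\in[b,2b]$ we have $|r_t^{[1]}|\ge1/(4b)$. On the other hand $|F^{[1]}|\le C/b$. This follows from $|F|\le1$ if $|\lambda-\lambda'|\ge b/2$, and from $|F'(u)|\le C/\max(|u|,\eta)$ otherwise. So \eqref{eq:point} holds.

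Consider the Hilbert space of translation-covariant random kernels $X$, with squared norm $\sum_y\E|X(y,0)|^2$. By stationarity $X\mapsto X^*$ is isometric. Hence left and right multiplication by $H$ are commuting selfadjoint contractions $\mathsf L,\mathsf R$. For polynomials $f$,
\[
[x_j,f(H)]=f^{[1]}(\mathsf L,\mathsf R)[x_j,H],\qquad j=1,2,
\]
and this extends to $f\in C^1([-1,1])$ by approximation. By the spectral theorem there is a finite measure $\omega$ on $[-1,1]^2$ such that
\[
\sum_y|y|^2\,\E|f(H)(y,0)|^2=\int|f^{[1]}|^2\,d\omega.
\]
For $f=r_t$ the left side is $\sigma(t)$. Integrating \eqref{eq:point} against $\omega$ gives the first bound.

Now let $\mathsf L,\mathsf R$ be left multiplication by $H'$ and right multiplication by $H$ on Hilbert--Schmidt operators. Then $f(H')-f(H)=f^{[1]}(\mathsf L,\mathsf R)(H'-H)$, and \eqref{eq:point} gives
\[
\|F(H')-F(H)\|_2^2\le C\int_\eta^2\|r_t(H')-r_t(H)\|_2^2\frac{dt}t.
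\]
The operator $H'-H$ has rank at most $2d$. So $r_t(H')-r_t(H)$ has rank at most $2d$ and norm at most $2$. The second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metal}(b)]
In this proof $C$ denotes absolute constants, and $o(1)$ refers to $\eta\to0$.

\textit{Step 1.} Let $\alpha=2/(p+4)$ and
\[
\ell=\log(1/\eta),\qquad R=\eta^{-\alpha/4},\qquad\bar\sigma=\frac1\ell\int_\eta^2\sigma(t)\frac{dt}t.
\]
By \eqref{eq:SF} and Lemma \ref{lem:holder},
\begin{equation}\label{eq:replace}
\E\|(S-F(H))\1_{\Bb_R}\|_2^2=\E\|(U-F(H'))\1_{\Bb_R}\|_2^2=o(1).
\end{equation}
Fix $M\ge1$, independent of $\eta$. Set $R_k=e^{k/M}$ and $\theta_k(x)=\vartheta(M\log|x|-k)$. Let $I$ be the set of integers $k$ with $\sqrt R\le R_k$ and $R_{k+1}\le R$. For small $\eta$ we have $|I|\ge M\alpha\ell/10$. The annuli $\Omega_k=\{R_k<|x|<R_{k+1}\}$ are disjoint.

By dominated convergence, $\E\|\1_0S(1-\1_{\Bb_{\sqrt R}})\|_2^2=o(1)$. This norm bounds both $\|(T^2-1)\sin\theta_k\|$ and $\|(S-T)\1_{\Omega_k}\|_2$ for $k\in I$. By Proposition \ref{prop:local} and \eqref{eq:odd}, the inequality \eqref{eq:W} fails with probability at least $q-o(1)$. Thus, uniformly in $k\in I$,
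\begin{equation}\label{eq:lower}
\E W(\theta_k)\ge\eps^2q-o(1).
\end{equation}

\textit{Step 2.} We bound $\E W(\theta_k)$ from above. The function $\theta_k$ is $2M/R_k$-Lipschitz. If $|\theta_k(x)-\theta_k(y)|>\eps$, then $|x-y|>R_k/(40M)$, and one of $x,y$ lies in $\Bb_{R_{k+1}}\subset\Bb_R$. We may therefore use \eqref{eq:replace} to replace $U$ by $F(H')$ and $S$ by $F(H)$. By stationarity,
\[
\E W(\theta_k)\le C\,\E\|(F(H')-F(H))\1_{\Omega_k}\|_2^2+CR_k^2\sum_{|y|>R_k/(40M)}\E|F(H)(y,0)|^2+o(1).
\]
For fixed $y$, the sum of $R_k^2$ over the $k$ with $R_k<40M|y|$ is at most $CM^3|y|^2$. Averaging over $k\in I$, and using Lemma \ref{lem:doi} and \eqref{eq:lower}, we obtain
\[
q\le C_0\Big(\frac d{M\alpha}+\frac{M^2\bar\sigma}\alpha\Big)+o(1),
\]
with an absolute constant $C_0\ge1$.

\textit{Step 3.} Choose $M=2C_0d/(\alpha q)$. Then
\[
\liminf_{\eta\to0}\bar\sigma\ge\frac{\alpha q}{2C_0M^2}=\frac{\alpha^3q^3}{8C_0^3d^2}.
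\]
The commutators $[x_j,H]$ are bounded, so $\sigma$ is bounded on $[1,2]$ and this interval does not contribute to the limit. This proves \eqref{eq:metal}.
\end{proof}

\section{About the hypotheses and the conclusion of Theorem \ref{thm:vortex}}

We check that Theorem \ref{thm:vortex} applies to the two standard non-Abelian models, and then show that its conclusion cannot be improved.

For a finite-range operator $H_0$ and $V\subset\Z^2$, let $H_V$ be obtained by inserting a vortex at each point of $a+V$. We take the half-lines to point away from a fixed site, so that each segment crosses finitely many of them. We scale $H_0$ so that $\|H_V\|\le1$ for all $V$. The operator $(H_V)^a$ is gauge equivalent to $H_{V\triangle\{0\}}$. Hence, for $V$ independent of $H_0$, $H_V$ tolerates a vortex as soon as the law of $V\triangle\{0\}$ is absolutely continuous with respect to that of $V$.

\subsection{The $p+ip$ and honeycomb models}\label{sec:models}
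In the Majorana basis, the $p+ip$ superconductor on $\Z^2$ has the symbol
\[
(v-2t\cos k_1-2t\cos k_2)\,\sigma_2+2\Delta(\sin k_1\,\sigma_1+\sin k_2\,\sigma_3),
\]
where $\sigma_j$ are the Pauli matrices. Its Chern number is $\pm1$ when $\Delta\ne0$ and $0<|v|<4|t|$. We allow $v$ to be replaced by any bounded stationary potential. Let $V$ contain each point independently, with any probability in $(0,1)$. Then $H_V$ is stationary and tolerates a vortex. The hopping block in the direction $b=(1,0)$ has determinant $\Delta^2-t^2$, so Lemma \ref{lem:log}(i) applies when $|\Delta|\ne|t|$.

In Kitaev's model \cite{K06}, $\Gamma$ is the honeycomb lattice, $d=1$, and $H_0$ has nonzero nearest and next-nearest neighbor hopping. A linear change of variables makes $\Gamma$ invariant under $\Z^2$; the proof of Lemma \ref{lem:log} works with any scalar product, and we keep the original one. Then Lemma \ref{lem:log}(i) applies with $b$ a next-nearest neighbor vector. We take $a$ close to the center of a hexagon.

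At inverse temperature $\beta<\infty$, in a finite patch $\Lambda$ with free boundary, the vortex set $V$ has weight proportional to
\[
\exp\Tr f(\1_\Lambda H_V\1_\Lambda),\qquad f(\lambda)=\tfrac12\log\big(2\cosh(\beta\lambda/2)\big).
\]
Adding or removing a vortex does not change the diagonal entries of $(\1_\Lambda H_V\1_\Lambda)^k$ at distance more than $kr$ from it. As $f$ is real analytic, polynomials approximate it exponentially fast on $[-1,1]$. So the weight changes by a factor that is bounded uniformly in $\Lambda$, in $V$ and in the position of the vortex. This bound passes to translation averages and to their weak limits. The resulting stationary ensembles therefore tolerate a vortex.

In both models we conclude: \emph{at every positive vortex density, respectively every positive temperature, exponential decay of $\tau$ is possible only with an even Chern number.}

\subsection{Even Chern numbers}\label{sec:even}
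We use the local determinacy of the Chern number \cite[Proposition 1]{DZ23}: two invertible, bounded, selfadjoint, finite-range operators on $\ell^2(\Z^2,\C^n)$ that coincide on arbitrarily large balls have the same Chern number at energy $0$.

\begin{proposition}
For every $k\in\Z$ there is a stationary, finite-range, insulating Majorana Hamiltonian $H$ that tolerates a vortex and satisfies $\nu(H)=2k$ almost surely.
\end{proposition}

\begin{proof}
\textit{Step 1.} Let $h$ be a translation-invariant, finite-range, invertible selfadjoint operator on $\ell^2(\Z^2,\C^n)$ with Chern number $k$, for instance a direct sum of Haldane models. The blocks of $L^{1/2}h^aL^{-1/2}-h$ are $O(\lr x^{-1})$, so $h^a$ and $h$ have the same essential spectrum. After adding a small constant to $h$, we may assume that neither has spectrum in $(-\gamma,\gamma)$, for some $\gamma>0$.

\textit{Step 2.} Let $M$ be a large integer, and let $V$ contain each point of $M\Z^2$ independently with probability $1/2$. Take a partition of unity $\sum_j\varphi_j^2=1$ with bounded overlap, made of $C/M$-Lipschitz functions supported in discs of radius $M/4$. On the $r$-neighborhood of each disc, $h_V$ is gauge equivalent to $h$ or to a translate of $h^a$. Hence
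\[
\|h_V\varphi_j\psi\|\ge\gamma\|\varphi_j\psi\|,\qquad\text{while}\qquad\sum_j\|[h_V,\varphi_j]\psi\|^2\le CM^{-2}\|\psi\|^2.
\]
For large $M$ this gives $\|h_V\psi\|\ge\frac\gamma2\|\psi\|$ for every $V$. Almost surely there are disjoint vortex-free discs with radii tending to infinity. One gauge transformation makes $h_V$ equal to $h$ on all of them, so $h_V$ has Chern number $k$.

\textit{Step 3.} Let $A$ be the operator $-ih_V$, regarded as a real antisymmetric operator on $\ell^2(\Z^2,\R^{2n})$, and let $H=iA$. An on-site unitary conjugates $H$ to $h_V\oplus(-\overline{h_V})$. Each summand has Chern number $k$, so $\nu(H)=2k$. The uniform gap and the Combes--Thomas estimate give (I1). After rescaling to $\Gamma=M^{-1}\Z^2$, $H$ is stationary and tolerates a vortex.
\end{proof}

\begin{thebibliography}{LLHT12}

\bibitem[AG98]{AG98} M. Aizenman and G. M. Graf, \emph{Localization bounds for an electron gas}, J. Phys. A \textbf{31} (1998), 6783--6806.

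\bibitem[AS69]{AS69} M. F. Atiyah and I. M. Singer, \emph{Index theory for skew-adjoint Fredholm operators}, Publ. Math. IH\'ES \textbf{37} (1969), 5--26.

\bibitem[ASS94]{ASS94} J. E. Avron, R. Seiler and B. Simon, \emph{Charge deficiency, charge transport and comparison of dimensions}, Comm. Math. Phys. \textbf{159} (1994), 399--422.

\bibitem[BS03]{BS03} M. Sh. Birman and M. Solomyak, \emph{Double operator integrals in a Hilbert space}, Integral Equations Operator Theory \textbf{47} (2003), 131--168.

\bibitem[BSZ00]{BSZ00} M. Bocquet, D. Serban and M. R. Zirnbauer, \emph{Disordered 2d quasiparticles in class D: Dirac fermions with random mass, and dirty superconductors}, Nuclear Phys. B \textbf{578} (2000), 628--680.

\bibitem[CRK01]{CRK01} J. T. Chalker, N. Read, V. Kagalovsky, B. Horovitz, Y. Avishai and A. W. W. Ludwig, \emph{Thermal metal in network models of a disordered two-dimensional superconductor}, Phys. Rev. B \textbf{65} (2001), 012506.

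\bibitem[CS83]{CS83} W. Craig and B. Simon, \emph{Log H\"older continuity of the integrated density of states for stochastic Jacobi matrices}, Comm. Math. Phys. \textbf{90} (1983), 207--218.

\bibitem[DS16]{DS16} G. De Nittis and H. Schulz-Baldes, \emph{Spectral flows associated to flux tubes}, Ann. Henri Poincar\'e \textbf{17} (2016), 1--35.

\bibitem[DSZ25]{DSZ25} A. Drouot, J. Shapiro and X. Zhu, \emph{Edge spectrum for truncated $\Z_2$-insulators}, arXiv:2501.13096.

\bibitem[DZ23]{DZ23} A. Drouot and X. Zhu, \emph{Topological edge spectrum along curved interfaces}, preprint (2023); Int. Math. Res. Not. (2024).

\bibitem[EGS05]{EGS05} A. Elgart, G. M. Graf and J. H. Schenker, \emph{Equality of the bulk and edge Hall conductances in a mobility gap}, Comm. Math. Phys. \textbf{259} (2005), 185--221.

\bibitem[GKS07]{GKS07} F. Germinet, A. Klein and J. H. Schenker, \emph{Dynamical delocalization in random Landau Hamiltonians}, Ann. of Math. \textbf{166} (2007), 215--244.

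\bibitem[GKS09]{GKS09} F. Germinet, A. Klein and J. H. Schenker, \emph{Quantization of the Hall conductance and delocalization in ergodic Landau Hamiltonians}, Rev. Math. Phys. \textbf{21} (2009), 1045--1080.

\bibitem[KK18]{KK18} H. Katsura and T. Koma, \emph{The noncommutative index theorem and the periodic table for disordered topological insulators and superconductors}, J. Math. Phys. \textbf{59} (2018), 031903.

\bibitem[K06]{K06} A. Kitaev, \emph{Anyons in an exactly solved model and beyond}, Ann. Physics \textbf{321} (2006), 2--111.

\bibitem[LLHT12]{LLHT12} C. R. Laumann, A. W. W. Ludwig, D. A. Huse and S. Trebst, \emph{Disorder-induced Majorana metal in interacting non-Abelian anyon systems}, Phys. Rev. B \textbf{85} (2012), 161301.

\bibitem[M96]{M96} N. Minami, \emph{Local fluctuation of the spectrum of a multidimensional Anderson tight binding model}, Comm. Math. Phys. \textbf{177} (1996), 709--725.

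\bibitem[O26]{O26} OpenAI, \emph{Pure-point spectrum for the two-dimensional Anderson model at every positive disorder}, preprint (2026), github.com/openai/math.

\bibitem[PRR26]{PRR26} G. Panati, C. Rojas-Molina and V. Rossi, \emph{Dynamical delocalization in disordered 2D Chern insulators}, arXiv:2604.27194.

\bibitem[PS16]{PS16} E. Prodan and H. Schulz-Baldes, \emph{Bulk and boundary invariants for complex topological insulators}, Springer, 2016.

\bibitem[RG00]{RG00} N. Read and D. Green, \emph{Paired states of fermions in two dimensions with breaking of parity and time-reversal symmetries and the fractional quantum Hall effect}, Phys. Rev. B \textbf{61} (2000), 10267--10297.

\bibitem[RL00]{RL00} N. Read and A. W. W. Ludwig, \emph{Absence of a metallic phase in random-bond Ising models in two dimensions: applications to disordered superconductors and paired quantum Hall states}, Phys. Rev. B \textbf{63} (2000), 024404.

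\bibitem[SB15]{SB15} H. Schulz-Baldes, \emph{$\Z_2$-indices and factorization properties of odd symmetric Fredholm operators}, Doc. Math. \textbf{20} (2015), 1481--1500.

\bibitem[SS22]{SS22} H. Schulz-Baldes and T. Stoiber, \emph{Harmonic analysis in operator algebras and its applications to index theory and topological solid state systems}, Springer, 2022.

\bibitem[SKIP19]{SKIP19} C. N. Self, J. Knolle, S. Iblisdir and J. K. Pachos, \emph{Thermally induced metallic phase in a gapped quantum spin liquid: Monte Carlo study of the Kitaev model with parity projection}, Phys. Rev. B \textbf{99} (2019), 045142.

\bibitem[SF00]{SF00} T. Senthil and M. P. A. Fisher, \emph{Quasiparticle localization in superconductors with spin-orbit scattering}, Phys. Rev. B \textbf{61} (2000), 9690--9698.

\end{thebibliography}

\end{document}
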